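\documentclass{amsart}

\usepackage{amssymb}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rems}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Tr}{Tr}

\newcommand{\nm}[1]{\| #1 \|}
\newcommand{\inprod}[2]{\langle #1 , #2 \rangle}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Lw}{\mathcal{L}^{1,\infty}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\OP}{\mathrm{OP}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}

\begin{document}

\title[Normality of the Noncommutative Integral]{Normality of the Noncommutative Integral on Noncommutative Manifolds}
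\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
S.~Lord and F.~Sukochev asked when the noncommutative integral is normal on a von Neumann subalgebra of the bounded operators. We prove that it is normal on every noncommutative manifold in the sense of A.~Connes. For a regular orientable spectral triple $(\A,H,D)$ of dimension $p$ the integral is faithful, normal and independent of the Dixmier trace on the whole commutant $\A'$, and $\A'$ is a finite von Neumann algebra. Given a real structure, the integral is a faithful normal trace on $\A''$, the algebra $\A''$ is hyperfinite, and Connes' conditions of finiteness and absolute continuity hold over $\A''$ without being assumed. The integration formula extends precisely to the noncommutative $L^2$-space. For an arbitrary operator in the Dixmier ideal we give a necessary and sufficient condition for normality and show that measurability implies it. The conjecture that normality is equivalent to the absence of finite rank operators in $\A''$ is disproved.
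\end{abstract}

\maketitle

\section{Introduction}

Let $(\A,H,D)$ be a spectral triple, put $\Delta := 1+D^2$, and suppose that the singular values of $\Delta^{-1/2}$ are $O(n^{-1/p})$. The substitute proposed by A.~Connes for integration over a $p$-dimensional manifold is the functional
\begin{equation} \label{eq:int}
\Phi(x) := \Tr_\omega(x\Delta^{-p/2}) \ , \ x \in B(H),
\end{equation}
where $\Tr_\omega$ is a Dixmier trace, \cite{Dix}, (\cite{CN}, \S IV.2). For the Dirac operator of a closed manifold it returns a constant multiple of the Lebesgue integral of a smooth function, \cite{C88}. Dixmier traces vanish on operators of finite rank, so a non-zero $\Phi$ is never normal on $B(H)$. Whether $\Phi$ behaves as an integral is decided on the von Neumann algebra $\A''$, which plays the part of $L^\infty$. If $\Phi$ is a normal trace there, the convergence theorems, the Radon--Nikodym theorem and the $L^q$-spaces of noncommutative integration theory are available. Otherwise $\Phi$ is merely finitely additive.

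S.~Lord and F.~Sukochev raised the problem of normality on a von Neumann algebra $\M \subset B(H)$ in \cite{LS1}. They obtained normality, for a class of Dixmier traces, when some orthonormal basis $\{h_j\}$ of eigenvectors is \emph{dominated}: there is one vector $h$ with $\nm{Ph_j} \leq \nm{Ph}$ for all $j$ and all projections $P \in \M$ (\cite{LS1}, Thm 3.13). This applies to flat and to noncommutative tori. Domination is a delicate property, and on round spheres of dimension at least three it rests on the very recent construction of uniformly bounded eigenbases, \cite{HWZZ}. Closed manifolds were treated by other means in \cite{LPS} and \cite{KLPS}, and curved noncommutative tori in \cite{MP}. For spectral triples at large, the survey (\cite{LS2}, \S 1) reports that no characterisation of normality is known. It records the conjecture that $\Phi$ is normal exactly when $\A''$ contains no operator of finite rank.

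The general integration theorems known to us concern $\A$ or its norm closure. This is true of Connes' character formula (\cite{CN}, \S IV.2.$\gamma$) and its refinements \cite{CRSZ}, \cite{SZ}, and of the results of E.-M.~Hekkelman and E.~McDonald \cite{HM} and of R.~Ponge \cite{P}, which start from a Weyl law. Such theorems do not address normality, because the values of a state on $\A$ do not determine its values on $\A''$. The same remark applies to the axiom of absolute continuity in Connes' definition of a noncommutative manifold, \cite{C96}, \cite{C13}.

In this paper we settle the problem for all noncommutative manifolds. Of Connes' axioms we use dimension, regularity, a weak form of orientability, and the commutation of $\A$ with its opposite algebra. The order one condition, finiteness, absolute continuity and Poincar\'e duality are not used.

The first result concerns the commutant, and needs no opposite algebra. Let $\Delta h_j = \lambda_j^2 h_j$. Theorem \ref{thm:main} says that, for every $\epsilon > 0$ and all large $\lambda$,
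\begin{equation} \label{eq:intro}
(1-\epsilon)\, \Phi(x) \leq \lambda^{-p} \sum_{\lambda_j \leq \lambda} \inprod{h_j}{xh_j} \leq (1+\epsilon)\, \Phi(x)
\end{equation}
\emph{simultaneously for all positive} $x \in \A'$. In particular $\Phi$ is faithful and normal on $\A'$. The generalised limit of vector states that represents the integral in (\cite{LS1}, Thm 3.7) becomes a Ces\`aro limit, and the eigenvectors are dominated on average by finitely many of their number. Theorem \ref{thm:comp} adds that the size of $\Phi$ is, up to constants, an invariant of the representation of $\A$. It follows that $\A'$ is a finite von Neumann algebra.

The second result is the measure theory of a noncommutative manifold. When the triple is real, or $\A$ is commutative, Theorem \ref{thm:real} shows that $\tau := \Phi|_{\A''}$ is a faithful normal trace, that $\A''$ is hyperfinite, and that $H$ is the $L^2$-space of a finitely generated projective $\A''$-module containing the smooth vectors. In \cite{C96} a module structure of this kind is postulated, and here it is a consequence. Theorem \ref{thm:L2} extends the formula $\Tr_\omega(x\Delta^{-p/2}) = \tau(x)$ to $x \in L^2(\A'',\tau)$, and shows that the left side makes sense for no other $x$.

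The third result answers the question in the generality of \cite{LS1}. Theorem \ref{thm:crit} identifies the weakening of domination that is necessary and sufficient for normality. Example \ref{ex:counter} disproves the conjecture mentioned above, and shows that neither orientability nor the real structure can be omitted from Theorem \ref{thm:real}.

The proof of (\ref{eq:intro}) rests on one operator identity, Proposition \ref{prop:euler}. It writes the derivative in $t$ of $t^p(1+t^2\Delta)^{-m}$ as a sum of commutators with elements of $\A$, plus a relatively bounded error. Using a Hochschild cycle to discard coboundaries is the idea behind the character formula, and for $x=1$ asymptotics of this type can be read from \cite{CRSZ} and \cite{SZ}. Those arguments move functions of $D$ around the trace, which requires smoothness of any operator inserted into it. Our identity involves commutators with $\A$ alone, so it can be tested against an arbitrary element of $\A'$.

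\section{Preliminaries}

\subsection{Preliminaries on Dixmier Traces}

Hilbert spaces are complex and separable. For a compact operator $T$ with singular values $\mu_n(T)$ put
$$
\gamma_k(T) := \frac{1}{\log(1+k)} \sum_{n=1}^k \mu_n(T) ,
$$
and let $\Lw$ be the Banach ideal on which $\nm{T}_{1,\infty} := \sup_k \gamma_k(T)$ is finite. As in \cite{LS1}, $DL_2$ denotes the weak$^*$-compact set of states $\omega$ of $\ell^\infty$ that vanish on $c_0$ and satisfy $\omega(\gamma_{\lceil k/2 \rceil}(T)) = \omega(\gamma_k(T))$ for all $0 \leq T \in \Lw$. For $\omega \in DL_2$ the weight $T \mapsto \omega(\gamma_k(T))$ extends to a continuous positive trace $\Tr_\omega$ on $\Lw$, which vanishes on the trace class. An operator is \emph{measurable} if all these traces agree on it. We quote two results.

\begin{thm}[\cite{LS1}, Thm 3.4, Cor 3.5, Rem 3.6] \label{thm:LS}
Let $0 \leq T \in \Lw$ and let $\M \subset B(H)$ be a von Neumann algebra. For a projection $P$, the operator $PTP$ is measurable if and only if $\lim_k k^{-1}\Tr(PT^{1+1/k})$ exists. If this holds for all projections in $\M$, then
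$$
\Tr_\omega(aT) = \lim_{k \to \infty} k^{-1} \Tr(aT^{1+1/k}) \ , \ a \in \M , \ \omega \in DL_2 .
$$
\end{thm}

\begin{thm}[\cite{Ak}; \cite{Tak}, \S III.5] \label{thm:Ak}
The predual $\M_*$ of a von Neumann algebra is weakly sequentially complete. A bounded sequence in $\M$ that tends to $0$ in the strong$^*$ topology tends to $0$ uniformly on each weakly compact subset of $\M_*$.
\end{thm}

\subsection{Preliminaries on Spectral Triples}

In a spectral triple $(\A,H,D)$, $\A$ is a $^*$-subalgebra of $B(H)$ containing the identity, $D$ is selfadjoint with compact resolvent, and each $a \in \A$ preserves $\Dom D$ and has $[D,a]$ bounded. We fix an orthonormal basis with $\Delta h_j = \lambda_j^2 h_j$ and $1 \leq \lambda_1 \leq \lambda_2 \leq \ldots$

Let $H^s$ be the Sobolev scale with norms $\nm{\xi}_s := \nm{\Delta^{s/2}\xi}$, and $H_\infty := \bigcap_s H^s$. Denote by $\op^k$ the operators on $H_\infty$ that extend to bounded maps $H^{s+k} \to H^s$ for every real $s$. Denote by $\OP^k$ those $S$ whose $n$-fold commutator with $\Delta$ lies in $\op^{k+n}$ for all $n \geq 0$. These classes are closed under adjoints, and
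$$
D \in \OP^1 \ , \ \ \OP^k \, \OP^l \subset \OP^{k+l} \ , \ \ [\Delta,\OP^k] \subset \OP^{k+1} .
$$
Let $\B$ be the algebra of all $b \in \OP^0$ with $[D,b] \in \OP^0$. Connes' regularity condition, that $a$ and $[D,a]$ lie in the domain of every power of $[|D|,\cdot\,]$, is equivalent to $\A \subset \B$, see (\cite{CM}, App B) and (\cite{C13}, \S 13).

For a regular triple, a Hochschild $p$-cycle with coefficients in $\B$ is a finite sum $c = \sum b \otimes a_1 \otimes \cdots \otimes a_p$, with $b \in \B$ and $a_i \in \A$, such that
\begin{multline} \label{eq:cycle}
\sum \Big( ba_1 \otimes a_2 \otimes \cdots \otimes a_p + \sum_{i=1}^{p-1} (-1)^i \, b \otimes a_1 \otimes \cdots \otimes a_ia_{i+1} \otimes \cdots \otimes a_p \\
+ (-1)^p a_pb \otimes a_1 \otimes \cdots \otimes a_{p-1} \Big) = 0 .
\end{multline}
It is represented by the operator $\pi_D(c) := \sum b[D,a_1] \cdots [D,a_p] \in \OP^0$.

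\begin{dfn} \label{dfn:geom}
Let $p \geq 1$ be an integer. A spectral triple is a \emph{$p$-geometry} if it satisfies the following conditions.
\begin{itemize}
\item[(D)] $\mu_n(\Delta^{-1/2}) = O(n^{-1/p})$.
\item[(R)] $\A \subset \B$.
\item[(O)] There are finitely many Hochschild $p$-cycles $c_\nu$ with coefficients in $\B$ such that the operators $\chi_\nu := \pi_D(c_\nu)$ commute with $\A$ and
$$
\chi_\nu D + (-1)^p D \chi_\nu \in \op^0 \ , \ \ \ \sum_\nu \chi_\nu^* \chi_\nu = 1 .
$$
\end{itemize}
It is \emph{real} if there is an antiunitary $J$ with $JD = \pm DJ$ and $J\A J^{-1} \subset \A'$.
\end{dfn}

\begin{rems}
Connes' orientability axiom asks for a single cycle, with coefficients in $\A \cdot J\A J^{-1} \subset \B$, that represents the grading if $p$ is even and the identity if $p$ is odd, \cite{C96}. So a noncommutative manifold of dimension $p \geq 1$ in his sense is a real $p$-geometry. Noncommutative tori and the isospectral deformations of \cite{CL} are examples.

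Allowing several cycles makes (O) a local condition. For an operator of Dirac type on any closed $p$-manifold, orientable or not, choose smooth real functions $f_\nu$ supported in charts with $\sum f_\nu^2 = 1$. Take for $c_\nu$ the antisymmetric cycle corresponding to $f_\nu$ times the local volume form. Then $\chi_\nu$ is $f_\nu$ times the local chirality, up to a phase, and (O) holds. The same cycles serve for the almost-commutative triples of \cite{Ca}.
\end{rems}

Under (D) the functional (\ref{eq:int}) is defined, and by (\cite{CGS}, Thm 1.3) it is a hypertrace for $\A$:
\begin{equation} \label{eq:hyper}
\Phi(aS) = \Phi(Sa) \ , \ a \in \A , \ S \in B(H) .
\end{equation}

\section{The Main Results}

We begin with two theorems on the commutant. Their proofs occupy Section \ref{sec:tech}, and everything else is proved in the present section.

\begin{thm} \label{thm:main}
Let $(\A,H,D)$ be a $p$-geometry. Then $x\Delta^{-p/2}$ is measurable for every $x \in \A'$, and $\Phi$ is a faithful normal positive functional on $\A'$. For every $\epsilon > 0$ there is $\Lambda$ such that
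\begin{equation} \label{eq:main}
(1-\epsilon)\, \Phi(x) \leq \lambda^{-p} \sum_{\lambda_j \leq \lambda} \inprod{h_j}{xh_j} \leq (1+\epsilon)\, \Phi(x)
\end{equation}
for all $\lambda \geq \Lambda$ and all $0 \leq x \in \A'$.
\end{thm}

Two consequences of (\ref{eq:main}) will be used repeatedly. Fixing one value of $\lambda$ gives an integer $n$ and a constant $C$ with
\begin{equation} \label{eq:lower}
\Phi(x) \leq C \sum_{j=1}^n \inprod{h_j}{xh_j} .
\end{equation}
The upper bound holds for all $\lambda > 0$ once $1+\epsilon$ is replaced by a larger constant. Summing it over dyadic intervals gives, for $s > p/2$ and $\lambda > 0$,
\begin{equation} \label{eq:tail}
\sum_{\lambda_j > \lambda} \lambda_j^{-2s} \inprod{h_j}{xh_j} \leq C_s \, \lambda^{p-2s} \, \Phi(x) .
\end{equation}
None of the constants depends on $0 \leq x \in \A'$.

The next theorem compares $\Phi$ with the eigenvalue distribution of any other spectral triple over the same algebra. The second triple need not be regular or orientable.

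\begin{thm} \label{thm:comp}
Let $(\A,H,D)$ be a $p$-geometry. There are $w_1,\ldots,w_q \in \A$ and a constant $C$ with the following property. Let $\pi$ be a unital $^*$-representation of $\A$ on $H_1$, let $(\pi(\A),H_1,D_1)$ be a spectral triple, and let $\kappa > 0$ be an upper bound for the norms $\nm{[D_1,\pi(w_k)]}$. If $y : H \to H_1$ is bounded and $ya = \pi(a)y$ for all $a \in \A$, then
$$
\Phi(y^*y) \leq C \kappa^p \liminf_{\lambda \to \infty} \lambda^{-p} \Tr\big( yy^* \, 1_{[0,\lambda]}(|D_1|) \big) .
$$
\end{thm}

Taking $y=1$ shows that two $p$-geometries with the same $\A$ and $H$ have integrals that bound each other on the positive part of $\A'$, up to constants. Taking $D_1 = D$ gives the following.

\begin{cor} \label{cor:finite}
Let $(\A,H,D)$ be a $p$-geometry. Then $\A'$ is a finite von Neumann algebra, and $\Phi$ lies between two positive multiples of a faithful normal finite trace on $\A'$. Finitely many of the vectors $h_j$ form a cyclic set for $\A$.
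\end{cor}
\begin{proof}
By Theorem \ref{thm:comp} and (\ref{eq:main}) there is $C_0$ such that
\begin{equation} \label{eq:quasi}
\Phi(y^*y) \leq C_0 \, \Phi(yy^*) \ , \ y \in \A' .
\end{equation}
Let $v \in \A'$ be an isometry and $e := 1 - vv^*$. The projections $v^kev^{*k}$, $k \geq 0$, are mutually orthogonal, and $\Phi(e) \leq C_0 \Phi(v^kev^{*k})$ by (\ref{eq:quasi}) with $y = v^ke$. Since $\Phi(1) < \infty$ we get $\Phi(e) = 0$, and so $e = 0$. Hence $\A'$ is finite.

Let $x \mapsto x^\natural$ be its centre-valued trace. For $x \geq 0$ and a unitary $u \in \A'$, (\ref{eq:quasi}) gives $C_0^{-1}\Phi(x) \leq \Phi(uxu^*) \leq C_0\Phi(x)$. By the Dixmier approximation theorem (\cite{KR}, \S 8.3) the same bounds hold for $\Phi(x^\natural)$, which is the required trace.

Finally, the projection onto the orthogonal complement of $\A h_1 + \cdots + \A h_n$ belongs to $\A'$. It is zero by (\ref{eq:lower}) and faithfulness.
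\end{proof}

\subsection{Measure theory on a noncommutative manifold}

In this subsection $(\A,H,D)$ is a $p$-geometry that is real or has $\A$ commutative, and $\M := \A''$.

\begin{thm} \label{thm:real}
\mbox{}
\begin{itemize}
\item[(i)] The restriction $\tau$ of $\Phi$ to $\M$ is a faithful normal finite trace, independent of $\omega \in DL_2$. The estimates (\ref{eq:main}), (\ref{eq:lower}) and (\ref{eq:tail}) hold for all $0 \leq x \in \M$.
\item[(ii)] For each $\omega$ there is a conditional expectation $\mathbb{E} : B(H) \to \M$ with $\Phi = \tau \circ \mathbb{E}$. In particular $\M$ is hyperfinite.
\item[(iii)] There are $n \in \NN$, a projection $e \in M_n(\M)$ and a unitary isomorphism of left $\M$-modules $H \cong L^2(\M,\tau)^n e$. It carries $H^s$ into $\M^n e$ for every $s > p/2$. For $\xi,\eta \in H^s$ and $a \in \M$,
$$
\inprod{\eta}{a\xi} = \Tr_\omega\big( a\,(\xi|\eta)\,\Delta^{-p/2} \big) \ , \ \text{ where } (\xi|\eta) := \sum_{i=1}^n \xi_i\eta_i^* \in \M .
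$$
\end{itemize}
\end{thm}
\begin{proof}
(i) If $\A$ is commutative then $\M \subset \A'$. If the triple is real then $J\M J^{-1} \subset \A'$ and $J$ commutes with $\Delta$. For $0 \leq a \in \M$ the operators $a^{1/2}\Delta^{-p/2}a^{1/2}$ and $Ja^{1/2}\Delta^{-p/2}a^{1/2}J^{-1}$ have the same eigenvalues, so $\Phi(a) = \Phi(JaJ^{-1})$. The sum in (\ref{eq:main}) is also the same for $a$ and $JaJ^{-1}$. In either case Theorem \ref{thm:main} gives all of (i) except the trace property.

Let $a \in \M$ and $S \in B(H)$. By Kaplansky's theorem there is a bounded sequence $a_k \in \A$ with $a_k \to a$ in the strong$^*$ topology. The Cauchy--Schwarz inequality gives
$$
|\Phi(S(a-a_k))|^2 \leq \Phi(SS^*) \, \Phi((a-a_k)^*(a-a_k)) ,
$$
which tends to $0$ because $\Phi$ is normal on $\M$. Likewise $\Phi((a-a_k)S) \to 0$. So (\ref{eq:hyper}) holds for all $a \in \M$, and $\tau$ is a trace.

(ii) We follow Connes' use of hypertraces, \cite{C76}, \cite{C89}. For $S \geq 0$ and $a \in \M$ the number $\Phi(Sa^*a) = \Phi(aSa^*)$ lies between $0$ and $\nm{S}\tau(a^*a)$. By the Radon--Nikodym theorem there is a unique $0 \leq \mathbb{E}(S) \in \M$ with $\Phi(Sa) = \tau(\mathbb{E}(S)a)$ for all $a \in \M$. The linear extension of $\mathbb{E}$ is positive and fixes $\M$, so it is a conditional expectation. Thus $\M$ is injective, and it is hyperfinite by \cite{C76}.

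(iii) For $s > p/2$, $\xi \in H^s$ and $a \in \M$, the estimate (\ref{eq:tail}) with $\lambda = 1/2$ gives
\begin{equation} \label{eq:sob}
\nm{a\xi}^2 \leq \Tr(a^*a\Delta^{-s}) \, \nm{\xi}_s^2 \leq C \, \tau(a^*a) \, \nm{\xi}_s^2 .
\end{equation}
Take $h_1,\ldots,h_n$ cyclic, by Corollary \ref{cor:finite}. By (\ref{eq:sob}) the map $(a_i) \mapsto \sum a_ih_i$ extends to a bounded $\M$-linear map $L^2(\M,\tau)^n \to H$ with dense range. Its polar decomposition identifies $H$ with a closed submodule of $L^2(\M,\tau)^n$, and every such submodule has the form $L^2(\M,\tau)^ne$. If $\xi \in H^s$ corresponds to $(\xi_i)$, then (\ref{eq:sob}) reads $\tau(a^*a\sum\xi_i\xi_i^*) \leq C\nm{\xi}_s^2\,\tau(a^*a)$ for all $a \in \M$. Hence $\sum \xi_i\xi_i^*$ is bounded and each $\xi_i \in \M$. Lastly $\inprod{\eta}{a\xi} = \sum\tau(\eta_i^*a\xi_i) = \tau(a(\xi|\eta))$.
\end{proof}

\begin{rems}
Part (iii) is Connes' axiom of finiteness and absolute continuity, with $\A''$ in the place of $\A$. Finiteness over $\A$ itself cannot be expected from our hypotheses, since the trigonometric polynomials on the circle satisfy them.

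Part (i) is an obstruction as well. The norm closure of $\A$ has a faithful tracial state, so it contains no subalgebra isomorphic to the compact operators on $\ell^2$. The $C^*$-algebras of $SU_q(2)$ and of the Podle\'s spheres, $0<q<1$, therefore do not arise from real $p$-geometries.
\end{rems}

On a closed manifold the threshold in the next theorem was found by Lord, D.~Potapov and Sukochev, \cite{LPS}. The Hilbert--Schmidt estimate in the proof is of the kind used in \cite{KLPS}.

\begin{thm} \label{thm:L2}
Let $x$ be a closed densely defined operator affiliated with $\M$. Then $\Dom x$ contains the range of $\Delta^{-p/2}$ if and only if $x \in L^2(\M,\tau)$. In that case $x\Delta^{-p/2} \in \Lw$ and
$$
\Tr_\omega(x\Delta^{-p/2}) = \tau(x) \ , \ \omega \in DL_2 .
$$
\end{thm}
\begin{proof}
Put $T := \Delta^{-p/2}$ and $x_k := x\,1_{[0,k]}(|x|) \in \M$. If $\Dom x$ contains the vectors $h_j$, then (\ref{eq:lower}) gives $\tau(x_k^*x_k) \leq C\sum_{j \leq n}\nm{xh_j}^2$ for all $k$. So $x \in L^2(\M,\tau)$.

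For the converse let $a \in \M$, and let $Q_\lambda$ project onto the span of the $h_j$ with $\lambda_j \leq \lambda$. By (D) the rank of $Q_\lambda$ is at most $C_1\lambda^p$. By (\ref{eq:tail}) with $s=p$ the Hilbert--Schmidt norm of $aT(1-Q_\lambda)$ is at most $C\lambda^{-p/2}\tau(a^*a)^{1/2}$. Choosing $\lambda^p = N/(2C_1)$ we obtain
$$
\mu_N(aT) \leq \mu_{\lceil N/2 \rceil}\big(aT(1-Q_\lambda)\big) \leq C' N^{-1} \tau(a^*a)^{1/2} \ , \ N \in \NN .
$$
If $x \in L^2(\M,\tau)$, the sequence $x_kT$ is therefore Cauchy in $\Lw$, and in particular bounded in operator norm. It follows that $T$ maps $H$ into $\Dom x$ and that $x_kT \to xT$ in $\Lw$. Hence $\Tr_\omega(xT) = \lim_k \tau(x_k) = \tau(x)$.
\end{proof}

\subsection{A criterion for normality}

We return to the setting of \cite{LS1}, in which no spectral triple is present. Here the argument is a compactness argument in the predual.

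\begin{thm} \label{thm:crit}
Let $0 \leq T \in \Lw$, let $\{h_j\}$ be an orthonormal basis of eigenvectors of $T$, and let $\M \subset B(H)$ be a von Neumann algebra. The following are equivalent.
\begin{itemize}
\item[(i)] $\Tr_\omega(\,\cdot\,T)$ is normal on $\M$ for every $\omega \in DL_2$.
\item[(ii)] For every $\epsilon > 0$ there is $n \in \NN$ such that, for all projections $P \in \M$,
$$
\limsup_{k \to \infty} \gamma_k(PTP) \leq \epsilon + n \sum_{j=1}^n \nm{Ph_j}^2 .
$$
\end{itemize}
Both hold if $PTP$ is measurable for every projection $P \in \M$.
\end{thm}
\begin{proof}
We first check that, for $0 \leq S \in \Lw$,
\begin{equation} \label{eq:sup}
\max_{\omega \in DL_2} \Tr_\omega(S) = \limsup_{k \to \infty} \gamma_k(S) .
\end{equation}
The inequality $\leq$ is clear. Choose $k_i$ realising the upper limit, with $\log k_i \geq i^2$. Let $\omega$ be a weak$^*$ cluster point of the states $\{u_k\} \mapsto i^{-1}\sum_{l=1}^i u_{2^lk_i}$. A telescoping sum shows that $\omega \in DL_2$. For $l \leq i$ we have $\gamma_{2^lk_i}(S) \geq \gamma_{k_i}(S)\log(1+k_i)/\log(1+2^ik_i)$, and the quotient of logarithms tends to $1$. This proves (\ref{eq:sup}).

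Assume (ii), and let $P_\alpha \downarrow 0$ be projections in $\M$. Then $\limsup_\alpha \Tr_\omega(P_\alpha T) \leq \epsilon$ for every $\epsilon > 0$. So $\Tr_\omega(\,\cdot\,T)$ is completely additive on $\M$, which is (i).

Assume (i). The map $\omega \mapsto \Tr_\omega(\,\cdot\,T)$ is weak$^*$-continuous from $DL_2$ to $\M^*$, and its image $K$ lies in $\M_*$. Hence $K$ is weakly compact in $\M_*$. If (ii) fails for some $\epsilon$, then by (\ref{eq:sup}) there are projections $P_n \in \M$ with
$$
\epsilon + n\sum_{j=1}^n \nm{P_nh_j}^2 < \max_{\varphi \in K} \varphi(P_n) \leq \nm{T}_{1,\infty} .
$$
Thus $P_n \to 0$ strongly while $\max_K \varphi(P_n) > \epsilon$, contrary to Theorem \ref{thm:Ak}.

If every $PTP$ is measurable, Theorem \ref{thm:LS} exhibits $\Tr_\omega(\,\cdot\,T)$ as the pointwise limit on $\M$ of a sequence of normal functionals. It is normal by Theorem \ref{thm:Ak}.
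\end{proof}

\begin{ex} \label{ex:counter}
\textbf{1.}~Let $\sigma_1,\sigma_3$ be Pauli matrices and put
$$
H := \bigoplus_{n \geq 1} L^2(\TT,\CC^2) \ , \ \ \ D := \bigoplus_{n \geq 1} \Big( -i\sigma_1\frac{d}{d\theta} + n\sigma_3 \Big) .
$$
Let $a \in \A := C^\infty(\TT)$ act on the $n$-th summand as multiplication by $a \circ \phi_n$, where $\phi_1(\theta) = \theta$ and $\phi_n(\theta) = n^{-1}\sin\theta$ for $n \geq 2$. The eigenvalues of $\Delta$ are $1+k^2+n^2$, $k \in \ZZ$, $n \geq 1$, each taken twice. So (D) holds with $p=2$, and $\Phi(1) = \pi$. Every derivative of $a \circ \phi_n$ is bounded uniformly in $n$, and $\Delta$ acts on each summand as $-d^2/d\theta^2$ plus a constant. Hence the triple is regular. It also satisfies the order one condition $[[D,a],a'] = 0$ for $a,a' \in \A$.

Preimages of null sets under $\phi_n$ are null, so the representation extends to a faithful normal representation of $L^\infty(\TT)$. Thus $\A'' \cong L^\infty(\TT)$ has no minimal projection, and contains no non-zero operator of finite rank. Let $P_\delta \in \A''$ be the indicator function of $(-\delta,\delta)$. Then $1-P_\delta$ vanishes on all but finitely many summands, and on each summand $\Delta^{-1}$ is trace class. Therefore $\Phi(P_\delta) = \pi$ for all $\delta > 0$, although $P_\delta \downarrow 0$. The integral is not normal for any $\omega$. This disproves the conjecture in (\cite{LS2}, \S 1), and shows that (O) is needed in Theorems \ref{thm:main} and \ref{thm:real}.

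\textbf{2.}~Let $H = L^2(\TT)$ and $D = -i\,d/d\theta$. Let $\A$ be spanned by $C^\infty(\TT)$ and the finite rank operators with smooth kernels. With $u = e^{i\theta}$, the cycle $u^* \otimes u$ represents the identity, so this is a $1$-geometry. Here $\A'' = B(H)$, on which $\Phi$ is neither normal nor a trace. So Theorem \ref{thm:real} fails for noncommutative $\A$ without the real structure.
\end{ex}

We do not know whether regularity can be omitted from Theorem \ref{thm:main}.

\section{Technical Results} \label{sec:tech}

Throughout this section $(\A,H,D)$ is a $p$-geometry.

\subsection{Resolvent estimates}

We use the commutator expansions of \cite{CM} with a parameter. For $t > 0$ put
$$
R = R_t := (1+t^2\Delta)^{-1} \ , \ \ \ \nm{\xi}_{s,t} := \nm{R^{-s/2}\xi} .
$$
A family $Z = \{Z_t\}_{0 < t \leq 1}$ of operators on $H_\infty$ belongs to $O(\alpha,k)$ if, for each real $s$, there is a constant $C_s$ with
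$$
\nm{Z_t\xi}_{s,t} \leq C_s \, t^\alpha \nm{\xi}_{s+k,t} \ , \ \xi \in H_\infty , \ 0 < t \leq 1 .
$$
Both indices add under products. The class grows when $\alpha$ decreases or $k$ increases. Clearly $R^j \in O(0,-2j)$.

\begin{lemma} \label{lemma:calc}
Let $k \geq 0$, and let $j,m \in \NN$.
\begin{itemize}
\item[(i)] $\op^k \subset O(-k,k)$.
\item[(ii)] If $S \in \OP^k$ then $[R^j,S] \in O(1-k,\,k-1-2j)$.
\item[(iii)] If $a \in \A$ then $[R^m,a] + mt^2[\Delta,a]R^{m+1} \in O(2,-2m-2)$.
\item[(iv)] Let $Z \in O(\alpha,-2r)$ for a real $r > p/2$. Then $Z_t$ is trace class, and there is $C$ such that
$$
\nm{yZ_ty^*}_{\mathcal{L}^1} \leq C t^\alpha \Tr(y^*yR^r)
$$
for all $0<t\leq 1$ and all bounded operators $y$ from $H$ to a Hilbert space.
\end{itemize}
\end{lemma}
\begin{proof}
(i) For $s \geq 0$ the norm $\nm{\xi}_{s,t}$ is equivalent to $\nm{\xi} + t^s\nm{\xi}_s$, uniformly in $t$. So for $S \in \op^k$,
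$$
t^k\nm{S\xi}_{s,t} \leq C\big( t^k\nm{\xi}_k + t^{s+k}\nm{\xi}_{s+k} \big) \leq 2C\nm{\xi}_{s+k,t} .
$$
The case $s \leq -k$ follows by applying this to $S^*$, and the remaining $s$ by interpolation.

(ii) We have $[R,S] = -t^2R[\Delta,S]R$ and $[\Delta,S] \in \op^{k+1}$. By (i), $[R,S] \in O(1-k,k-3)$. Now use the Leibniz rule.

(iii) Write $[R^m,a] = -t^2\sum_{j=1}^m R^j[\Delta,a]R^{m+1-j}$, and apply (ii) to $[\Delta,a] \in \OP^1$.

(iv) The operators $t^{-\alpha}R^{-r/2}Z_tR^{-r/2}$ are uniformly bounded, and $R^{r/2}$ is Hilbert--Schmidt by (D). The square of the Hilbert--Schmidt norm of $yR^{r/2}$ is $\Tr(y^*yR^r)$.
\end{proof}

\subsection{An identity modulo commutators}

\begin{lemma} \label{lemma:hoch}
Let $\sum b \otimes a_1 \otimes \cdots \otimes a_p$ be a Hochschild cycle. For any operators $X_1,\ldots,X_p$ on $H_\infty$,
\begin{multline} \label{eq:hoch}
\sum b[X_1,a_1] \cdots [X_p,a_p] \\
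= (-1)^{p-1} \sum \big[ \, bX_1[X_2,a_1] \cdots [X_p,a_{p-1}] \, , \, a_p \big] .
\end{multline}
\end{lemma}
\begin{proof}
Put $\psi(a_1,\ldots,a_{p-1}) := X_1[X_2,a_1] \cdots [X_p,a_{p-1}]$. Expanding each commutator $[X_{i+1},a_ia_{i+1}]$ by the Leibniz rule, the following sum telescopes:
\begin{multline*}
a_1\psi(a_2,\ldots,a_p) + \sum_{i=1}^{p-1}(-1)^i\psi(a_1,\ldots,a_ia_{i+1},\ldots,a_p) \\
+ (-1)^p\psi(a_1,\ldots,a_{p-1})a_p = -[X_1,a_1] \cdots [X_p,a_p] .
\end{multline*}
Multiply on the left by $b$ and sum over the cycle. Applying the linear map $b \otimes a_1 \otimes \cdots \otimes a_{p-1} \mapsto b\,\psi(a_1,\ldots,a_{p-1})$ to (\ref{eq:cycle}) shows that the first $p$ terms on the left contribute $-(-1)^p\sum a_pb\,\psi(a_1,\ldots,a_{p-1})$. This gives (\ref{eq:hoch}).
\end{proof}

Let $w_1,\ldots,w_q \in \A$ be the last entries $a_p$ of all the elementary tensors occurring in the cycles $c_\nu$.

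\begin{prop} \label{prop:euler}
For every integer $m \geq p+1$ there are $Z_1,\ldots,Z_q \in O(-1,1-2m)$ and $E \in O(1,-2m)$ such that
\begin{equation} \label{eq:euler}
pR^m - 2mt^2\Delta R^{m+1} = \sum_{k=1}^q [Z_k,w_k] + E .
\end{equation}
\end{prop}
\begin{proof}
Write $X \equiv Y$ when $X-Y$ has the form of the right side of (\ref{eq:euler}). Fix one of the cycles, $c_\nu = \sum b \otimes a_1 \otimes \cdots \otimes a_p$, and write $\chi = \chi_\nu$. Put
$$
d_i := [D,a_i] \in \OP^0 \ , \ \ \ \ell_i := [\Delta,a_i] = Dd_i + d_iD \in \OP^1 .
$$
Let $\Pi := d_1 \cdots d_p$. Let $\Pi_i$ be this product with $d_i$ replaced by $\ell_i$. For $i<j$ let $\Pi_{ij}$ be the product with $d_i$ and $d_j$ replaced by $\ell_i$ and $\ell_j$.

\emph{Step 1.} Let $i<j$. Apply Lemma \ref{lemma:hoch} with $X_i = R^m$, $X_j = \Delta$, and $D$ in the other places. Consider the first entry of a commutator on the right of (\ref{eq:hoch}). If $i=1$, it is a product of $R^m \in O(0,-2m)$, one factor in $\OP^1$, and factors in $\OP^0$. If $i>1$, it is a product of two factors in $\OP^1$, one factor $[R^m,a] \in O(1,-1-2m)$, and factors in $\OP^0$. In both cases it lies in $O(-1,1-2m)$. So the left side of (\ref{eq:hoch}) is $\equiv 0$.

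On the left side replace $[R^m,a_i]$ by $-mt^2\ell_iR^{m+1}$, and then move $R^{m+1}$ to the far right. By Lemma \ref{lemma:calc} (iii) and (ii), both changes produce errors in $O(1,-2m-1)$. Hence
\begin{equation} \label{eq:two}
t^2\sum b\,\Pi_{ij}R^{m+1} \equiv 0 .
\end{equation}

\emph{Step 2.} We have $D\ell_i - \ell_iD = [\Delta,d_i] \in \OP^1$. So Lemma \ref{lemma:calc} (iii) gives
$$
[DR^m,a_i] = d_iR^m + D[R^m,a_i] \in d_iR^m - mt^2\ell_iDR^{m+1} + O(1,-2m-1) .
$$
In particular $[DR^m,a] \in O(0,-2m)$ for $a \in \A$. Apply Lemma \ref{lemma:hoch} with $X_i = DR^m$ and $D$ in the other places. The first entries of the commutators on the right again lie in $O(-1,1-2m)$. On the left, move the powers of $R$ to the far right, with errors in $O(1,-2m-1)$. This gives
$$
\chi R^m \equiv mt^2 \sum b\,d_1 \cdots d_{i-1}\,\ell_i\,D\,d_{i+1} \cdots d_p\,R^{m+1} .
$$
Repeated use of $Dd_j = \ell_j - d_jD$ shows that
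$$
d_1 \cdots d_{i-1}\,\ell_i\,D\,d_{i+1} \cdots d_p = (-1)^{p-i}\,\Pi_iD + \sum_{j>i}(-1)^{j-i-1}\,\Pi_{ij} .
$$
By (\ref{eq:two}), therefore,
\begin{equation} \label{eq:one}
\chi R^m \equiv (-1)^{p-i}\,mt^2\sum b\,\Pi_iDR^{m+1} \ , \ 1 \leq i \leq p .
\end{equation}

\emph{Step 3.} Since $\ell_i = Dd_i + d_iD$, there is a telescoping sum
$$
\sum_{i=1}^p(-1)^{p-i}\,\Pi_i = \Pi D - (-1)^pD\Pi .
$$
Multiply it on the left by $b$ and sum over the cycle. As $[D,b] \in \OP^0$, the result differs from $\chi D - (-1)^pD\chi$ by an element of $\op^0$. By (O) it therefore differs from $2\chi D$ by an element of $\op^0$. For $S \in \op^0$ the families $t^2SDR^{m+1}$ and $t^2SR^{m+1}$ lie in $O(1,-2m)$. Adding the $p$ relations (\ref{eq:one}) now yields
$$
p\,\chi_\nu R^m \equiv 2mt^2\chi_\nu D^2R^{m+1} \equiv 2mt^2\chi_\nu\Delta R^{m+1} .
$$
The operator $\chi_\nu^* \in \OP^0$ commutes with every $w_k$, so left multiplication by it preserves the relation $\equiv$. Multiply by $\chi_\nu^*$ and sum over $\nu$ to obtain (\ref{eq:euler}).
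\end{proof}

The left side of (\ref{eq:euler}) is $t^{1-p}\frac{d}{dt}(t^pR^m)$. Since $2m-1>p$, the operators $Z_k$ and $E$ are trace class. For a bounded operator $Y \geq 0$ put
$$
f_Y(t) := t^p\Tr(YR_t^m) = t^p\sum_j \inprod{h_j}{Yh_j}(1+t^2\lambda_j^2)^{-m} ,
$$
a series that may be differentiated term by term. We have $\Tr(Y[Z_k,w_k]) = \Tr([w_k,Y]Z_k)$. Lemma \ref{lemma:calc} (iv) with $y = Y^{1/2}$ gives $|\Tr(YE)| \leq C_mt\Tr(YR^m)$. Consequently
\begin{equation} \label{eq:ode}
|f_Y'(t)| \leq C_m f_Y(t) + t^{p-1}\sum_{k=1}^q \big| \Tr([w_k,Y]Z_k) \big| \ , \ 0 < t \leq 1 ,
\end{equation}
where $C_m$ does not depend on $Y$.

\subsection{Proof of Theorem \ref{thm:main}}

Let $m \geq p+1$ and $0 \leq x \in \A'$. The sum in (\ref{eq:ode}) vanishes for $Y=x$, so $|f_x'| \leq C_mf_x$. Hence $\rho_m(x) := \lim_{t \to 0^+} f_x(t)$ exists, and
\begin{equation} \label{eq:gron}
e^{-C_mt}\rho_m(x) \leq t^p\Tr(xR_t^m) \leq e^{C_mt}\rho_m(x) \ , \ 0 < t \leq 1 .
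\end{equation}
Taking $t=1$ places $\rho_m$ between two positive multiples of the faithful normal functional $\Tr(\,\cdot\,R_1^m)$. Thus $\rho_m$ is faithful and normal on $\A'$.

We identify $\rho_m$ by a residue. For $0 < z < 2m$ let $\beta_m(z) := \int_0^\infty u^{z-1}(1+u^2)^{-m}du$. For $p < z < 2m$,
$$
\beta_m(z)\Tr(x\Delta^{-z/2}) = \int_0^\infty t^{z-1}\Tr(xR_t^m)\,dt .
$$
The integral over $[1,\infty)$ stays bounded as $z \to p^+$, because $R_t^m \leq t^{-2m}\Delta^{-m}$. By (\ref{eq:gron}) the integral over $(0,1]$ is $\rho_m(x)/(z-p) + O(1)$. With $T = \Delta^{-p/2}$ and $z = p(1+1/k)$ we find
$$
\lim_{k \to \infty} k^{-1}\Tr(xT^{1+1/k}) = \frac{\rho_m(x)}{p\,\beta_m(p)} .
$$
By Theorem \ref{thm:LS}, $xT$ is measurable for all $x \in \A'$, and
\begin{equation} \label{eq:rho}
\rho_m = p\,\beta_m(p)\,\Phi \ \text{ on } \A' .
\end{equation}
In particular $\Phi$ is faithful and normal on $\A'$.

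It remains to prove (\ref{eq:main}), which we do by Karamata's method. For a function $g$ on $[0,1]$ write
$$
I(g) := \int_0^\infty g\big((1+u^2)^{-1}\big)\,pu^{p-1}du .
$$
If $g$ is a real polynomial divisible by $r^{p+1}$, where $r$ is the variable, then (\ref{eq:gron}) and (\ref{eq:rho}) give a constant $C_g$, independent of $x$, with
\begin{equation} \label{eq:poly}
\big| t^p\Tr(xg(R_t)) - I(g)\Phi(x) \big| \leq C_g\,t\,\Phi(x) \ , \ 0 < t \leq 1 .
\end{equation}
Let $g_0$ be the indicator function of $[1/2,1]$, so that $I(g_0) = 1$. The function $r^{-p-1}g_0(r)$ is bounded and has a single jump, and $g \mapsto I(r^{p+1}g)$ is integration against a finite measure without atoms. By the Weierstrass theorem there are polynomials $g_\pm$ divisible by $r^{p+1}$ with $g_- \leq g_0 \leq g_+$ on $[0,1]$ and $I(g_+) - I(g_-) < \epsilon/2$. For $t = 1/\lambda$,
$$
\Tr(xg_-(R_t)) \leq \Tr(xg_0(R_t)) = \sum_{\lambda_j \leq \lambda}\inprod{h_j}{xh_j} \leq \Tr(xg_+(R_t)) .
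$$
So (\ref{eq:poly}) gives (\ref{eq:main}) for $\lambda \geq \max(1,\,2C_{g_+}/\epsilon,\,2C_{g_-}/\epsilon)$. \qed

\subsection{Proof of Theorem \ref{thm:comp}}

We test (\ref{eq:ode}) on a quasicentral approximate unit built from $D_1$. Connes used such units to bound D.~Voiculescu's obstruction \cite{V} by a Dixmier trace, see \cite{C88} and (\cite{CN}, \S IV.2.$\delta$).

Take $m = p+2$. Fix a smooth function $0 \leq \phi \leq 1$ supported in $(-1,1)$, with $\phi(0) = 1$. Put
$$
x := y^*y \in \A' \ , \ \ \ X := \phi(D_1/\lambda) \ , \ \ \ Y := y^*Xy .
$$
Then $0 \leq Y \leq x$, and $Y \to x$ strongly as $\lambda \to \infty$. Also
$$
\Tr(Y) \leq N(\lambda) := \Tr\big( yy^*\,1_{[0,\lambda]}(|D_1|) \big) .
$$
Since $\nm{[e^{isD_1},\pi(w_k)]} \leq \kappa|s|$, Fourier inversion gives $\nm{[\pi(w_k),X]} \leq C\kappa/\lambda$. Here and below the constants depend only on $\phi$ and $(\A,H,D)$.

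We have $[w_k,Y] = y^*[\pi(w_k),X]y$. By Lemma \ref{lemma:calc} (iv) with $r = m-1/2$,
$$
\big| \Tr([w_k,Y]Z_k) \big| \leq \frac{C\kappa}{\lambda}\,\nm{yZ_ky^*}_{\mathcal{L}^1} \leq \frac{C'\kappa}{\lambda t}\Tr(xR^{m-1/2}) \leq \frac{C'\kappa}{\lambda t}\Tr(xR^{m-1}) .
$$
The relations (\ref{eq:gron}) and (\ref{eq:rho}) hold for both exponents $m-1$ and $m$. They bound $\Tr(xR^{m-1})$ by a multiple of $t^{-p}\Phi(x)$, and $f_Y \leq f_x$ by a multiple of $\Phi(x)$. They also give $c_1 > 0$ with $f_x(t) \geq c_1\Phi(x)$ for $0 < t \leq 1$. So (\ref{eq:ode}) becomes
$$
|f_Y'(t)| \leq C_2\Big( 1 + \frac{\kappa}{\lambda t^2} \Big)\Phi(x) .
$$
Integrate over $[t_1,t_0] \subset (0,1]$, and use $f_Y(t_1) \leq t_1^p\Tr(Y)$. This gives
$$
f_Y(t_0) \leq t_1^pN(\lambda) + C_2\Big( t_0 + \frac{\kappa}{\lambda t_1} \Big)\Phi(x) .
$$
Fix $t_0 \leq 1$ with $C_2t_0 \leq c_1/4$. Put $t_1 := 4C_2\kappa/(c_1\lambda)$, which is less than $t_0$ for large $\lambda$. Then
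$$
f_Y(t_0) \leq (4C_2\kappa/c_1)^p\,\lambda^{-p}N(\lambda) + \tfrac12 c_1\Phi(x) .
$$
As $\lambda \to \infty$ the left side tends to $f_x(t_0) \geq c_1\Phi(x)$, because $R_{t_0}^m$ is trace class. Therefore
$$
\tfrac12 c_1\Phi(x) \leq (4C_2/c_1)^p\,\kappa^p\liminf_{\lambda \to \infty}\lambda^{-p}N(\lambda) ,
$$
which is the assertion. \qed

\end{document}
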